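\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}

\begin{document}
\title{A two-term estimate for Riesz means of the Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, on every bounded domain, Kr\"oger's bound for the
Riesz mean $R_1(z)$ of the Neumann eigenvalues can be improved by a term of
boundary order that depends only on the volume and the width. An inequality of
this kind was the main theorem of a paper of Harrell and Stubbe, who retracted
it in 2021 because of an error in the proof.

We do not recover their statement at full strength: our second term has the
coefficient $1/12$, where they stated $1/4$. We do obtain the same power of $z$
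for the same domains and all $z$, and their negative third term is not needed.
Their bounds for individual eigenvalues are reproved in full, with an additional
geometric term.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain on which the Neumann problem
\begin{equation}
 -\Delta u=\mu u\quad\text{in }\Omega,\qquad
 \frac{\partial u}{\partial n}=0\quad\text{on }\partial\Omega,
\end{equation}
understood in the sense of quadratic forms, has discrete spectrum. Write
$0=\mu_1<\mu_2\le\cdots$ for the eigenvalues and $u_j$ for an orthonormal basis
of eigenfunctions. We study the Riesz mean $R_1(z):=\sum_j(z-\mu_j)_+$, whose
semiclassical behavior is described by the constants
\begin{equation}\label{Lcl}
 L^{cl}_{\gamma,d}:=\frac{1}{(2\pi)^d}\int_{|\xi|<1}(1-|\xi|^2)^\gamma\,d\xi
 =\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)}.
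\end{equation}
Kr\"oger's inequality \cite{Kro}, in the form given by Laptev \cite{Lap}, says that
\begin{equation}\label{Kroeger}
 D(z):=R_1(z)-L^{cl}_{1,d}|\Omega|z^{\frac d2+1}\ge0\qquad(z\ge0).
\end{equation}
On Lipschitz domains
$D(z)\sim\frac14L^{cl}_{1,d-1}|\partial\Omega|z^{(d+1)/2}$ as $z\to\infty$
\cite{FL1}. Thus $(d+1)/2$ is the largest power of $z$ that a general lower bound
for $D$ can have.

For the Dirichlet problem, corrections to the semiclassical bound go back to
Melas \cite{Mel}, and corrections of boundary order are known for Riesz means of
order at least $3/2$; see Geisinger, Laptev and Weidl \cite{GLW}. For the Neumann
problem, Li and Tang \cite{LT} showed that Kr\"oger's inequality is strict. Frank
and Larson \cite{FL2}, and Frank, Larson and Pfeiffer \cite{FLP}, obtained relative
improvements that are exponentially small in $\sqrt z$. Gan, Jiang and Lin
\cite{GJL} obtained a relative improvement of order $z^{-2}$. A boundary term has
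relative order $z^{-1/2}$.

The closest earlier work is that of Harrell and Stubbe \cite{HS}. Its first
theorem concerns individual eigenvalues. With $B_d$ the volume of the unit ball, put
\begin{equation}
 m_k:=(2\pi)^2\Big(\frac{k}{B_d|\Omega|}\Big)^{2/d},\qquad
 S_k:=\frac{d+2}{d\,k\,m_k}\sum_{j=1}^k\mu_j .
\end{equation}

\begin{thm}[Harrell and Stubbe]\label{individual}
For every $k\ge1$,
\begin{equation}\label{ind}
 m_k^2(1-S_k)\ge(\mu_{k+1}-m_k)^2 .
\end{equation}
\end{thm}

Their main theorem, Theorem 1.2 of \cite{HS}, involves the width
$\delta_\bv:=\sup\{\bv\cdot(x-y):x,y\in\Omega\}$ in the direction of a unit vector
$\bv$. It asserts that for all $z\ge0$,
\begin{equation}\label{HS}
 D(z)\ge\frac14L^{cl}_{1,d-1}\frac{|\Omega|}{\delta_\bv}\,z^{\frac d2+\frac12}
 -\frac1{96}(2\pi)^{2-d}B_d\frac{|\Omega|}{\delta_\bv^2}\,z^{\frac d2}.
\end{equation}
The argument removes an oscillatory term by averaging over translates of $\Omega$
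in a slab of width $2\delta_\bv$, but the successive translations carry $\Omega$
out of the slab. The error was found by Larson, and the authors retracted the
theorem \cite{HSr}. We know of no later proof of \eqref{HS}, or of any bound of
this order for general domains.

Our main result is such a bound. Let $\ell_\bv$ be the supremum of the
one-dimensional measures of the intersections of $\Omega$ with lines parallel to
$\bv$, so that $0<\ell_\bv\le\delta_\bv$.

\begin{thm}\label{main}
For every unit vector $\bv$ and every $z\ge0$,
\begin{equation}\label{twoterm}
 \sum_j(z-\mu_j)_+\ge L^{cl}_{1,d}|\Omega|z^{\frac d2+1}
 +\frac1{12}L^{cl}_{1,d-1}\frac{|\Omega|}{\ell_\bv}\,z^{\frac d2+\frac12}.
\end{equation}
In particular, the same holds with $\delta_\bv$ in place of $\ell_\bv$.
\end{thm}

\emph{This falls short of \eqref{HS} by a factor of $3$ in the coefficient of
$z^{(d+1)/2}$. We neither prove nor disprove \eqref{HS} in general.} In
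Section~\ref{tails} we show that our trial functions cannot give a coefficient
above $1/\pi^2$. The proof does yield the full statement in two cases.

\begin{cor}\label{full}
Inequality \eqref{HS} holds, even without its negative term, if
$\delta_\bv\ge3\ell_\bv$, or if
$\ell_\bv\sqrt z\le\frac34L^{cl}_{1,d-1}/L^{cl}_{1,d}$.
For $d=2$ the latter condition reads $\ell_\bv\sqrt z\le4$.
\end{cor}

Harrell and Stubbe also asked whether a geometric term can be added to the right
side of \eqref{ind}. Theorem~\ref{main} supplies one.

\begin{cor}\label{indcor}
For every unit vector $\bv$ and every $k\ge1$,
\begin{equation}
 m_k^2(1-S_k)\ge(\mu_{k+1}-m_k)^2
 +\frac{d+2}{12d}\,L^{cl}_{1,d-1}\frac{|\Omega|\,m_k}{k\,\ell_\bv}\,
 \mu_{k+1}^{\frac d2+\frac12}.
\end{equation}
\end{cor}

The proof of Theorem~\ref{main} rests on one observation. Kr\"oger's plane waves
can be replaced by the translates of the kernel of the free spectral projection,
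and the translates centered outside $\Omega$ may then be counted twice. The
inequality that permits this is a weak form of the projection lemma of \cite{FLP}.
There it is combined with an uncertainty principle. Here it is used to enlarge the
family of trial functions, and the gain can be computed exactly.

We use the averaged variational principle of Harrell and Stubbe \cite{HS14} in the
following form. Norms and inner products in its statement are taken on $\Omega$.

\begin{lem}\label{AVP}
Let $f_\zeta$ be a measurable family of smooth functions on $\R^d$, and $\sigma$ a
measure with $\int\|f_\zeta\|_{H^1}^2\,d\sigma<\infty$. Suppose that
\begin{equation}\label{Bessel}
 \int|\langle u,f_\zeta\rangle|^2\,d\sigma\le\|u\|^2
 \qquad\text{for all }u\in L^2(\Omega).
\end{equation}
Then $R_1(z)\ge\int\big(z\|f_\zeta\|^2-\|\nabla f_\zeta\|^2\big)\,d\sigma$.
\end{lem}

\begin{proof}
The integrand equals $\sum_j(z-\mu_j)|\langle u_j,f_\zeta\rangle|^2$. Discard the
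negative terms, integrate, and apply \eqref{Bessel} to each $u_j$.
\end{proof}

\section{Proofs of the main results}

\subsection{Individual eigenvalues: Proof of Theorem \ref{individual}}
By Plancherel's theorem, the functions $e^{i\xi\cdot x}$, $|\xi|^2<z$, satisfy
\eqref{Bessel} with $d\sigma=(2\pi)^{-d}d\xi$. Lemma~\ref{AVP} then gives
\eqref{Kroeger}. Put $t=\mu_{k+1}/m_k$. From the definitions and Bernoulli's
inequality $t^{d/2}\ge1+\frac d2(t-1)$,
\begin{equation}\label{Bern}
 \frac{D(\mu_{k+1})}{k\,m_k}
 =t-\frac d{d+2}S_k-\frac2{d+2}\,t^{\frac d2+1}
 \le\frac d{d+2}\Big(1-S_k-(t-1)^2\Big).
\end{equation}
The left side is nonnegative, which proves \eqref{ind}. This is a condensed form
of the argument in \cite{HS}, which the retracted step does not affect. \qed

\subsection{The two-term bound: Proof of Theorem \ref{main}}
Fix $z>0$ and $\bv$, and write $\ell=\ell_\bv$. Let $\chi$ be the characteristic
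function of $\Omega$ and $\hat\chi$ its unitary Fourier transform, so that
$\int|\hat\chi|^2=|\Omega|$.

\paragraph{The trial functions.}
Let $B=\{\xi:|\xi|^2<z\}$ and
\[
 K(x):=\frac1{(2\pi)^d}\int_Be^{i\xi\cdot x}\,d\xi .
\]
The function $K$ is real, even and smooth, and it lies in $H^1(\R^d)$. The map
$Pu=K*u$ is an orthogonal projection in $L^2(\R^d)$. Extend $u\in L^2(\Omega)$ by
zero. Outside $\Omega$ we have $Pu=Pu-u$, and therefore
\begin{equation}\label{twice}
 \int_{\R^d}|Pu|^2+\int_{\R^d\setminus\Omega}|Pu|^2
 \le\int_{\R^d}|Pu|^2+\int_{\R^d}|Pu-u|^2=\|u\|^2 .
\end{equation}
This is \eqref{Bessel} for the family $f_y=K(\cdot-y)$, $y\in\R^d$, with
$d\sigma=(2-\chi(y))\,dy$. Set
\[
 W:=zK^2-|\nabla K|^2\in L^1(\R^d),\qquad
 w(\eta):=\int_{\R^d}W(x)e^{-i\eta\cdot x}\,dx .
\]
Lemma~\ref{AVP} and Plancherel's theorem give
\begin{equation}\label{gain}
\begin{split}
 R_1(z)&\ge\int_\Omega\int_{\R^d}\big(2-\chi(y)\big)W(x-y)\,dy\,dx\\
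 &=|\Omega|\,w(0)+\int_{\R^d}\big(w(0)-w(\eta)\big)|\hat\chi(\eta)|^2\,d\eta .
\end{split}
\end{equation}

\paragraph{The gain.}
Again by Plancherel's theorem,
\[
 w(\eta)=\frac1{(2\pi)^d}\int_{B\cap(B+\eta)}\big(z-\xi\cdot(\xi-\eta)\big)\,d\xi .
\]
In particular $w(0)=L^{cl}_{1,d}z^{d/2+1}$. For $\eta\neq0$ write
$\xi=\frac\eta2+p+t\frac{\eta}{|\eta|}$ with $p\perp\eta$, and put
$\kappa=\sqrt{z-|p|^2}$. For fixed $p$ with $|p|^2<z$, the integral in $t$ is
\[
 \int_{|t|<\kappa-|\eta|/2}\Big(\kappa^2-t^2+\frac{|\eta|^2}4\Big)dt
 =\frac{(2\kappa)^3-\min(|\eta|,2\kappa)^3}{6}.
\]
The first term on the right accounts for $w(0)$. Hence \eqref{gain} becomes
\begin{equation}\label{remainder}
 D(z)\ge\int_{p\in\R^{d-1},\,|p|^2<z}T\big(\sqrt{z-|p|^2}\,\big)\,
 \frac{dp}{(2\pi)^{d-1}},
\end{equation}
where
\begin{equation}
 T(\kappa):=\frac1{12\pi}\int_{\R^d}\min(|\eta|,2\kappa)^3\,
 |\hat\chi(\eta)|^2\,d\eta .
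\end{equation}
Because $\chi$ must jump along each line that meets $\Omega$, its Fourier
transform cannot decay quickly. We prove the following quantitative version in
Section~\ref{tails}.

\begin{lem}\label{tail}
There is an absolute constant $c>0.086$ such that for all $\kappa>0$,
\[
 T(\kappa)\ge c\,\frac{|\Omega|}{\ell}\Big(\kappa^2-\frac1{5\ell^2}\Big).
\]
\end{lem}

Insert this in \eqref{remainder} and use \eqref{Lcl}, together with
$L^{cl}_{0,d-1}=\frac{d+1}2L^{cl}_{1,d-1}$. The result is
\begin{equation}\label{high}
 D(z)\ge c\Big(1-\frac{d+1}{10\,\ell^2z}\Big)
 L^{cl}_{1,d-1}\frac{|\Omega|}{\ell}\,z^{\frac d2+\frac12}.
\end{equation}

\paragraph{Small values of $z$.}
It remains to remove the negative term. Write $x=(x',t)$, with $t$ the coordinate
along $\bv$. By the Plancherel and Cauchy--Schwarz relations, for
$u\in L^2(\Omega)$ extended by zero,
\[
 \int_{\R^{d-1}}|\langle u,e^{ip\cdot x'}\rangle|^2\frac{dp}{(2\pi)^{d-1}}
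 =\int_{\R^{d-1}}\Big|\int_\R u(x',t)\,dt\Big|^2dx'\le\ell\,\|u\|^2 .
\]
Lemma~\ref{AVP} thus applies to $e^{ip\cdot x'}$, $|p|^2<z$, with
$d\sigma=\ell^{-1}(2\pi)^{1-d}dp$. (These are the lowest modes of the family used
in \cite{HS}; compare also the small-energy bound in \cite{FL2}.) It gives
$R_1(z)\ge L^{cl}_{1,d-1}|\Omega|\ell^{-1}z^{(d+1)/2}$, that is,
\begin{equation}\label{low}
 D(z)\ge(1-X)\,L^{cl}_{1,d-1}\frac{|\Omega|}{\ell}\,z^{\frac d2+\frac12},
 \qquad X:=\frac{L^{cl}_{1,d}}{L^{cl}_{1,d-1}}\,\ell\sqrt z .
\end{equation}
If $X\le11/12$, this proves \eqref{twoterm}. If $X>11/12$, the log-convexity of
$\Gamma$, in the form
$\Gamma(\frac d2+\frac32)^2\le\Gamma(\frac d2+1)\Gamma(\frac d2+2)$, gives
\[
 \ell^2z=4\pi X^2\,\frac{\Gamma(\frac d2+2)^2}{\Gamma(\frac d2+\frac32)^2}
 \ge2\pi(d+2)X^2>5(d+1).
\]
The coefficient in \eqref{high} then exceeds $0.086\cdot0.98>1/12$, and
\eqref{twoterm} follows. \qed

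\medskip
The first case of Corollary~\ref{full} is immediate from \eqref{twoterm}, and the
second is \eqref{low} with $X\le3/4$. Corollary~\ref{indcor} follows by using
\eqref{twoterm} on the left side of \eqref{Bern}.

\section{Fourier tails of characteristic functions}\label{tails}

\begin{proof}[Proof of Lemma \ref{tail}]
For $h\in\R$ let
\[
 g(h):=|\Omega\setminus(\Omega+h\bv)|
 =\int_{\R^d}\big(1-\cos(h\,\eta\cdot\bv)\big)|\hat\chi(\eta)|^2\,d\eta .
\]
Average this against the Gaussian $\rho_s(h)=(2\pi s^2)^{-1/2}e^{-h^2/(2s^2)}$:
\[
 G(s):=\int_\R g(h)\rho_s(h)\,dh
 =\int_{\R^d}\big(1-e^{-s^2(\eta\cdot\bv)^2/2}\big)|\hat\chi(\eta)|^2\,d\eta .
\]
We need two standard properties of $G$.

First, a point of $\Omega\setminus(\Omega+2h\bv)$ lies either in
$\Omega\setminus(\Omega+h\bv)$ or in $(\Omega+h\bv)\setminus(\Omega+2h\bv)$.
Thus $g(2h)\le2g(h)$, and so
\begin{equation}\label{doubling}
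 G(2s)\le2G(s).
\end{equation}

Second, let $E$ be the intersection of $\Omega$ with a line parallel to $\bv$. By
the rearrangement inequality \eqref{Riesz} and $|E|\le\ell$,
\[
 \int_\R|E\setminus(E+h)|\,\rho_s(h)\,dh
 \ge\int_\R\min(|h|,|E|)\,\rho_s(h)\,dh
 \ge|E|\int_\R\min\Big(\frac{|h|}\ell,1\Big)\rho_s(h)\,dh .
\]
Integrate over all such lines and use $\min(a,1)\ge a-\frac4{27}a^3$ for $a\ge0$.
The first and third absolute moments of $\rho_s$ are $\sqrt{2/\pi}\,s$ and
$2\sqrt{2/\pi}\,s^3$, so
\begin{equation}\label{Glower}
 G(s)\ge\sqrt{\frac2\pi}\,\frac{|\Omega|}{\ell}\,s
 \Big(1-\frac{8s^2}{27\ell^2}\Big).
\end{equation}

The weight in $T$ vanishes to third order at the origin, so we pass to
$4G(s)-G(2s)$, in which the quadratic terms cancel. Let
\[
 \phi(t):=4\big(1-e^{-t^2/2}\big)-\big(1-e^{-2t^2}\big).
\]
Take $s=\beta/\kappa$ with $\beta=0.77$, for which $32\beta^3<9\sqrt e$. Then
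\eqref{phi} shows that
\[
 \min(|\eta|,2\kappa)^3\ge\min(|\eta\cdot\bv|,2\kappa)^3
 \ge\frac{8\kappa^3}3\,\phi\big(s|\eta\cdot\bv|\big).
\]
Together with \eqref{doubling} and \eqref{Glower}, this gives
\[
 T(\kappa)\ge\frac{2\kappa^3}{9\pi}\big(4G(s)-G(2s)\big)
 \ge\frac{4\kappa^3}{9\pi}\,G(s)
 \ge\frac{4\beta}{9\pi}\sqrt{\frac2\pi}\,\frac{|\Omega|}\ell
 \Big(\kappa^2-\frac{8\beta^2}{27\ell^2}\Big).
\]
Finally, $c:=\frac{4\beta}{9\pi}\sqrt{2/\pi}=0.0869\ldots$ and
$8\beta^2/27<1/5$.
\end{proof}

Little is lost in this lemma. Take $\Omega=(0,R)^{d-1}\times(0,\delta)$, with
$\bv$ along the last axis. As $R\to\infty$, the probability measure
$|\hat\chi|^2d\eta/|\Omega|$ concentrates on that axis, and
\[
 \frac{\delta}{|\Omega|}\,T(\kappa)\longrightarrow
 \frac1{12\pi^2}\int_\R\min(|q|,2\kappa)^3\,\frac{1-\cos\delta q}{q^2}\,dq .
\]
By the Riemann--Lebesgue lemma, this tends to $\kappa^2/\pi^2$ as
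$\delta\to\infty$. Hence \eqref{remainder} cannot give a coefficient larger than
$1/\pi^2$ in \eqref{twoterm}. A proof of \eqref{HS} in general would require
better trial functions than those in \eqref{twice}.

\appendix
\section{Two elementary inequalities}
The first inequality is that for $t\ge0$,
\begin{equation}\label{phi}
 \phi(t)=3-4e^{-t^2/2}+e^{-2t^2}\le\min\Big(3,\ \frac{4t^3}{3\sqrt e}\Big).
\end{equation}
Indeed, $\phi(0)=0$ and $\phi(t)\to3$ as $t\to\infty$. Since
$0\le ae^{-a^2/2}\le e^{-1/2}$ for $a\ge0$,
\[
 0\le\phi'(t)=4t^2\int_1^2rt\,e^{-(rt)^2/2}\,dr\le\frac{4t^2}{\sqrt e}.
\]

The second is a special case of the Riesz rearrangement inequality
\cite[Chapter 3]{LL}. If $E\subset\R$ has finite measure and $\rho\ge0$ is
integrable, even and nonincreasing in $|h|$, then
\begin{equation}\label{Riesz}
 \int_\R|E\setminus(E+h)|\,\rho(h)\,dh\ge\int_\R\min(|h|,|E|)\,\rho(h)\,dh .
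\end{equation}
By superposition it suffices to treat the characteristic function of $(-r,r)$.
The Lipschitz function $m(x)=|E\cap(x,\infty)|$ has derivative $-1$ almost
everywhere on $E$ and $0$ almost everywhere off $E$. Therefore
\begin{align*}
 \int_0^r|E\cap(E+h)|\,dh&=\int_E|E\cap(x,x+r)|\,dx
 \le\int_E\min\big(r,m(x)\big)\,dx\\
 &=\int_0^{|E|}\min(r,m)\,dm=\int_0^r(|E|-h)_+\,dh .
\end{align*}
Subtracting both sides from $r|E|$ and using evenness in $h$ gives \eqref{Riesz}.

\end{document}
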